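\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lef}{\operatorname{Lef}}

\title[Lefschetz fibrations with few critical points]{Lefschetz fibrations with few critical points on exotic Weinstein balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
For every $n\geq 4$ there is a constant $C(n)$ such that every Weinstein structure on the $2n$-dimensional ball admits a Lefschetz fibration with at most $C(n)$ critical points. No such bound holds for contractible Weinstein domains of dimension four.

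\section{Introduction}

\subsection{Introduction}
A Lefschetz fibration describes a Weinstein domain $W$ by a fiber of lower dimension and a finite sequence of Lagrangian spheres in that fiber. Giroux and Pardon \cite{GP} proved that every Weinstein domain has one up to deformation, and Breen, Honda and Huang \cite{BHH} gave a second proof. For cotangent bundles there are explicit constructions by Johns \cite{Joh}, Lee \cite{Lee} and Giroux \cite{Gir}. In these the number of critical points grows with the input. Lee obtains one for each handle of the base, and notes that this bounds the least possible number.

Let $\Lef(W)$ denote this least number. Its real counterpart, the least number of Weinstein handles, was introduced by Abouzaid and Seidel \cite{AS}, who found infinitely many exotic structures on which it is bounded. Lazarev \cite{Laz} then proved that in dimension at least six it exceeds the smooth Morse number by at most two. In particular, three handles suffice for every Weinstein ball.

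Bai and C\^ot\'e \cite{BC} asked for the value of $\Lef(W)$, and whether it behaves similarly. They proved that it is larger than the Rouquier dimension of the wrapped Fukaya category (see also \cite{HHL}). They deduced that it is not a formal invariant: an exotic $T^*S^3$ needs four critical points, and the standard one needs two. This leaves open whether $\Lef$ can be arbitrarily large on a fixed manifold.

The basic test case is the ball. For $n\geq4$, McLean \cite{McL} constructed a Weinstein ball $\Sigma^{2n}$ whose $r$-fold boundary connected sums $\Sigma^{\natural r}$ are pairwise distinct. The evident fibrations on them have a number of critical points proportional to $r$.

\subsection{Results}
We settle the question for balls of dimension at least eight.

\begin{theorem}[See Theorem \ref{thm:main}]\label{thm:intro}
For every $n\geq4$ there is a constant $C(n)$ such that every contractible Weinstein domain of dimension $2n$ admits, up to Weinstein homotopy, a Lefschetz fibration with at most $C(n)$ critical points.
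\end{theorem}

This covers every Weinstein structure of finite type on $\R^{2n}$, including all the $\Sigma^{\natural r}$.

\subsubsection{The idea for Theorem \ref{thm:intro}}
Having few handles is not enough. A Legendrian attaching sphere in $\partial(F\times\D)$ usually passes through many pages of the open book, and each page costs critical points. We show in Part \ref{part:books} that a sphere made of regular Lagrangians in $N$ pages costs at most $(n+1)N$ critical points, however many components these Lagrangians have. The task is therefore to find a presentation with one critical handle and a bounded number of pages. Part \ref{part:handles} does this in three steps.
\begin{enumerate}
\item We simplify the front of the attaching sphere and cut $W$ into pieces of finitely many types. The pieces are colored with boundedly many colors, so that pieces of one color are disjoint.
\item Each piece has nontrivial top cohomology relative to its boundary. The handles that kill this cohomology in $W$ may be arbitrarily far away. We build a small configuration of handles that kills the class of one chamber of the front, and carry it across the front one sheet at a time. Its size does not grow, because at each step its auxiliary handles are merged into one. This makes every piece acyclic.
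\item Two more passes through the pieces produce a single handle $C$, such that all other critical handles are loose once $C$ is removed. They can then be cancelled inside their own pieces.
\end{enumerate}
What remains of $C$ in each piece is one of finitely many Legendrians, so it needs boundedly many pages. Pieces of the same color can use the same pages.

Several ingredients have earlier sources. Moving a cut into the fiber (Lemmas \ref{lem:cut} and \ref{lem:wall}) generalizes the inductive step of \cite{Lee}. The idea of making handles loose in the complement of one extra handle is Lazarev's, as is the use of a fixed local isotopy to obtain a dimensional constant \cite{Laz}. Lemma \ref{lem:normal} is a variant of his theorem. The algebra behind step (2) is Thomason's argument on dense subcategories \cite{Tho}, which Lazarev related to handle slides in \cite{Laz2}. Our contribution is to carry out these operations with bounded local complexity, and to turn that bound into a bound on vanishing cycles.

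\subsubsection{Other results}
Section \ref{sec:appl} derives the following two statements.

\begin{corollary}\label{cor:intro}
Let $\Sigma$ be a contractible Weinstein domain of dimension $2n\geq8$.
\begin{enumerate}
\item The contact manifold $\partial\Sigma$ has a supporting open book whose page is homotopy equivalent to a wedge of at most $C(n)$ spheres, and whose monodromy is a product of at most $C(n)$ positive Dehn twists.
\item $\Lef(W\natural\Sigma)\leq\Lef(W)+C(n)$ for every connected Weinstein domain $W^{2n}$.
\end{enumerate}
\end{corollary}

\begin{proposition}\label{prop:four}
$\Lef$ is unbounded on contractible Weinstein domains of dimension four.
\end{proposition}

The constant $C(n)$ comes from finitely many applications of $h$-principles and is not explicit. We do not treat $n=3$. We also do not prove that $\Lef$ is bounded on the Weinstein structures of an arbitrary smooth manifold.

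\section{Preliminaries}
Until Section \ref{sec:appl} we assume $n\geq4$. Total spaces have dimension $2n$, while fibers and stops have dimension $2n-2$. Weinstein structures are taken up to homotopy, and Morse--Bott zeros are allowed. We write $\D$ for a round disc with the radial Liouville form, as large as needed, and $1\in\partial\D$ for a base point.

\subsection{Weinstein pairs and decompositions}
A \emph{Weinstein pair} $(E,P)$ is a Weinstein domain $E$ with a Weinstein hypersurface $P\subset\partial E$, the \emph{stop}. We use the gluing and splitting of pairs developed in \cite{Avd}, \cite[Section 3]{Eli} and \cite{AGEN}.

A \emph{diagram} of $(E,P)$ presents $E$ as the result of attaching Weinstein handles to $P\times\D$ away from $P\times\{1\}$. The handles of index $n$ are called \emph{critical} and come last. The pair is \emph{subcritical} if it has a diagram without critical handles. It is \emph{acyclic} if $H^n(E,P;\Z)=0$. This group is generated by the critical handles, with one relation for each $(n-1)$-handle. It is also generated by the top strata of the skeleton.

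For a compact $n$-manifold $M$ we regard $T^*M$ as a pair with stop $T^*\partial M$. It can be glued along a Legendrian copy of $\partial M$. If $M$ is connected, it contributes exactly one critical handle to a diagram.

A pair $(H,R)$ of dimension $2n-2$ \emph{cuts} $(E,P)$ if
\[E=E'\cup(H\times T^*I)\cup E'',\qquad P=P'\cup(R\times T^*I)\cup P''.\]
The two sides are pairs with stops $P'\cup_RH$ and $P''\cup_RH$. Our cuts arise in two ways. A hypersurface in $M$ cuts $T^*M$. And if $E=E_0\cup T^*M$, a cut of $E_0$ near which the Legendrian $\partial M$ is a product extends along any hypersurface in $M$ with the appropriate boundary.

A \emph{decomposition} of $W$ into \emph{pieces} is a system of cuts that may end on one another. Near each point, $W$ is required to be a product $Y\times T^*\R^k$, with the pieces pulled back from a polyhedral subdivision of $\R^k$. We smooth corners without comment. Each piece is a pair, and any union of pieces can be split off by one cut. Homotopies of a piece are fixed near its stop, so they extend to $W$. Attaching a handle to a piece, away from its stop, attaches it to $W$. A \emph{coloring} of a decomposition must give different colors to pieces that meet.

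A \emph{port} of a pair is an $(n-1)$-handle of the stop through which the attaching link passes exactly once. Its product with $\D$ extends the core of a critical handle to the stop. In terms of the skeleton, a port is a small disc along which a top stratum meets the stop.

All total spaces will be \emph{graded}, that is, equipped with a homotopy class of trivializations of the canonical bundle. When we attach $1$- and $2$-handles, we frame them so that the grading extends. The \emph{type} of a piece is its isomorphism class as a graded pair, together with any ports we have marked.

\subsection{Lefschetz fibrations and subcritical handles}
As in \cite{GP}, a Lefschetz fibration on $W$ is a Weinstein domain $F$ with parametrized exact Lagrangian spheres $V_1,\dots,V_m$. The domain $W$ must be obtained from $F\times\D$ by attaching critical handles along Legendrian lifts of the $V_i$, placed at successive angles of $\partial\D$. The number of critical points is $m$.

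A subdomain $P\subset F$ is \emph{regular} if, after a Weinstein homotopy, $F$ is obtained from $P$ by attaching handles. An exact Lagrangian $L$ with Legendrian boundary is \emph{regular} if its neighborhood $T^*L$ is a regular subdomain, with the handles attached away from $\partial L$. Equivalently, $L$ is tangent to the Liouville field after a homotopy. A regular disc becomes a cocore after a homotopy through structures tangent to it \cite[Section 2]{EGL}.

The next lemma is Cieliebak's splitting argument \cite{Cie}.

\begin{lemma}\label{lem:sub}
\begin{enumerate}
\item A subcritical pair $(E,P)$ has the form $(G\times\D,P\times\{1\})$, with $P$ regular in $G$.
\item Attaching a handle of index less than $n$ does not increase $\Lef$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a handle of index $k<n$ attached to $F\times\D$. The maps $\pi_{k-1}(\partial F)\to\pi_{k-1}(F)$ and $\pi_{k-1}U(n-1)\to\pi_{k-1}U(n)$ are onto. By the $h$-principle for isotropic immersions \cite{EM}, the framed attaching sphere is regularly homotopic to one in $\partial F\times\{0\}$ that defines a product handle $h\times\D$. A generic such homotopy is an isotopy. It misses any given isotropic complex, such as the skeleton of a stop or the lifts of the vanishing cycles. Both statements follow.
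\end{proof}

\begin{lemma}\label{lem:plus}
Let $W$ be contractible, and let $W^+$ be obtained from it by attaching graded $1$- and $2$-handles. Then $\Lef(W)\leq\Lef(W^+)$.
\end{lemma}
\begin{proof}
Cancel the $1$-handles by new graded $2$-handles. The second homotopy group is now free and $c_1$ vanishes on it, so we can attach Weinstein $3$-handles along a basis. Altogether we have attached to $W$ a subcritical cobordism that is smoothly trivial. It is therefore Weinstein homotopic to the trivial one \cite[Chapter 14]{CE}. Apply Lemma \ref{lem:sub}(2).
\end{proof}

\subsection{Two $h$-principles}
A Legendrian link is \emph{loose} if its components have pairwise disjoint loose charts, each missing the other components \cite{Mur}. We only need the fact that the product of a three-dimensional zigzag with $T^*D^{n-2}$ contains a loose chart.

\begin{theorem}[{\cite{Mur}, \cite[Chapter 14]{CE}}]\label{thm:flex}
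Let $(E,P)$ be a simply connected acyclic pair whose critical handles are attached along a link that is loose in the complement of the stop. Then $(E,P)$ is subcritical.
\end{theorem}

Indeed, after sliding $(n-1)$-handles, each critical handle cancels one of them algebraically. Murphy's theorem, applied in the complement of the stop, realizes the Whitney trick by a Legendrian isotopy.

The second result is due to \'Alvarez-Gavela, and extends work of Entov \cite{Ent}.

\begin{theorem}[{\cite[Theorem 1.11]{AG}}]\label{thm:AG}
Let $\Lambda\subset S^*N$ be a closed Legendrian and $A\subset\Lambda$ a closed subset. Suppose that $T\Lambda$ is homotopic, through Lagrangian subbundles of the contact distribution and relative to a neighborhood of $A$, to a subbundle transverse to the cosphere fibers. Then there is a $C^0$-small contact isotopy, fixed near $A$, after which the only singularities of the front are cusp edges.
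\end{theorem}

\part{From books to Lefschetz fibrations}\label{part:books}

\section{Books}

\begin{definition}
A \emph{page} in $F$ is a regular subdomain $P$ together with an \emph{edge}. The edge is a possibly empty Weinstein hypersurface $R\subset\partial P$ that misses the remaining handles of $F$, and so flows out to $\partial F$.

A \emph{book} is a finite sequence of pages, such that each edge component is shared by exactly two pages and the edges are otherwise disjoint in $\partial F$. Place the pages at successive angles in $F\times\partial\D$. Join the two copies of each edge component $R$ by a \emph{hinge} $R\times(\text{chord})\subset\partial F\times\D$. The result is a Weinstein hypersurface in $\partial(F\times\D)$, which we also call the book.
\end{definition}

Different pages may intersect in $F$, and may be regular for different Weinstein structures on $F$. A regular Lagrangian $L$ gives a page $T^*L$ with edge $T^*\partial L$. A book of Lagrangians is a Legendrian. For two pages this is the doubling construction of \cite{Ekh}.

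\subsection{Moving a cut into the fiber}

\begin{lemma}\label{lem:cut}
Suppose a page $P$ is cut into $P'$ and $P''$ along a hypersurface $R$ disjoint from its edge. Then the book is isotopic to the one in which $P$ is replaced by consecutive pages $P',P''$ with a hinge along $R$.
\end{lemma}
\begin{proof}
Near the cut, $P=R\times T^*I$. Replace the zero section of $T^*I$ by a curve with a long thin finger in a cotangent direction. The area of the finger is the difference in height between the lifts of $P'$ and $P''$. Thus growing the finger is an isotopy, which takes place in the range of angles reserved for $P$.

The tip of the finger is a copy of $R$ in $\partial P$. Its skeleton has dimension at most $n-2$, so generically it misses the remaining handles of $F$. It therefore flows out to $\partial F$, where it becomes a hinge. Finally, $P$ is obtained from $P'$ by gluing on $P''$ along a Reeb push-off of the new edge, and vice versa. So $P'$ and $P''$ are pages.
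\end{proof}

\begin{lemma}\label{lem:wall}
Let $W$ be obtained by gluing a pair $E$ to $F\times\D$ along a book. Suppose $(H,R)$ cuts $E$, where $R$ is a union of hinges between two given pages. Then $W$ is obtained by gluing $E$, cut open along $H$, to $(F\cup_RH)\times\D$. The new book is the old one with $H$ added to each of the two pages.

One may also leave some ports out of $H$. The two sides of $E$ then stay joined at these ports, and the boundary of each port becomes a new hinge.
\end{lemma}
\begin{proof}
The part $H\times T^*I$ of $E$ is attached along $R\times(\text{chord})$. Deform the Liouville form of $\D$ so that a neighborhood of the chord is $T^*I$. Up to Weinstein homotopy, the attachment is then that of $H\times\D$ along $R\times\D$, a region that meets no other page. The two sides $H\times\partial I$ lie at the angles of the two pages.

All pages stay regular, because the handles of $H$ and those needed to build $F$ from a page are attached along disjoint sets. If a port is left out, its product with $T^*I$ remains in $E$ and is attached along the new hinge.
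\end{proof}

\begin{corollary}\label{cor:colors}
Let $W$ have a decomposition with $c$ colors. Choose disjoint ports, each shared by two pieces and disjoint from all others. For each piece $E$, let $P_E$ be its stop with these ports removed. Then there is a book with $c$ pages in some $F$, whose $i$-th page is the disjoint union of the $P_E$ of color $i$, and whose hinges are the boundaries of the ports. The domain $W$ is obtained by gluing to $F\times\D$ the pieces, joined to one another at the ports.
\end{corollary}
\begin{proof}
Start with $F=\varnothing$ and split off one color at a time, using Lemma \ref{lem:cut} and then Lemma \ref{lem:wall}.
\end{proof}

\begin{lemma}\label{lem:subst}
Let $P$ be a page in $F$ that is also a regular subdomain of $G$. Gluing $G\times\D$ to $F\times\D$ along $P$ gives $(F\cup_PG)\times\D$. Here $F\cup_PG$ is obtained from $P$ by attaching the handles of both $F$ and $G$. The pages of a book in $G$ become pages of $F\cup_PG$, inserted at the position of $P$.
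\end{lemma}
\begin{proof}
Gluing $P\times\D$ along the page only inserts a sector into the disc $\D$. The remaining handles of $G\times\D$ are products, attached along isotropic spheres in $\partial P$ over this sector. Generically these spheres flow out to $\partial F$, and the handles become products with the whole disc. Both $F$ and $G$ are regular in $F\cup_PG$, hence so are their pages.
\end{proof}

\subsection{Counting critical points}
Let $D\subset F$ be a regular Lagrangian, possibly empty. Let $K\subset\partial F$ be a compact Legendrian that meets $\partial D$ exactly in $\partial K$. Assume that $K$ leaves $\partial D$ in a direction conormal to the hypersurface $\partial K\subset\partial D$. We can then attach to $D$, near $\partial F$, a thin Lagrangian strip $K\times I$ whose sides are $K$ and a small Reeb push-off of $K$. We call it the \emph{ribbon} over $K$.

\begin{lemma}\label{lem:ribbon}
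The union of $D$ and the ribbon over $K$ is regular.
\end{lemma}
\begin{proof}
The ribbon is attached by a sequence of ambient Legendrian surgeries \cite{DR}, one for each handle of $(K,\partial K)$. Each surgery adds the core of a Weinstein handle to the Lagrangian. That handle is cancelled by one of the next index, attached away from the Lagrangian. Compare \cite[Section 2]{EGL} and \cite{CET}.
\end{proof}

The following is a form of the classical theorem on coverings by balls; see \cite{KT}.

\begin{lemma}\label{lem:balls}
A compact connected $n$-manifold $M$ with nonempty boundary can be cut into $n+1$ balls, one ball at a time.
\end{lemma}
\begin{proof}
First remove a neighborhood of a tree with one leaf on each boundary component. What remains is connected and has connected boundary. Give it a handle decomposition relative to the boundary, ordered by index, with no $0$-handles and one $n$-handle.

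For each $k<n$, the complement of the attaching regions of the $k$-handles in the preceding level is connected. For $k\leq n-2$ this holds by codimension. For $k=n-1$ the complement is a sphere with holes. So we can join the $k$-handles into a single ball by thin half-tubes lying along that level. Removing the half-tubes does not change the diffeomorphism type of the remainder. Do this for $k=1,\dots,n-1$. The $n$-handle is the last ball.
\end{proof}

\begin{proposition}\label{prop:count}
Let $M$ be connected, and let $W$ be obtained by gluing $T^*M$ to $F\times\D$ along a book of regular Lagrangians $L_1,\dots,L_N$. Then $\Lef(W)\leq(n+1)N$.
\end{proposition}
\begin{proof}
If a hinge skips some pages, add the ribbon over it to each of them. By Lemma \ref{lem:ribbon} we may thus assume that all hinges join consecutive pages.

Let $M_1\subset M$ be a collar of $L_1$, made connected by thin tubes. The complement of $M_1$ is connected. Lemma \ref{lem:wall}, applied to the frontier $H_1$ of $M_1$, turns the first page into $\partial M_1$ and the second into $L_2\cup H_1$. Continue in the complement of $M_1$. We end with at most $N$ closed pages, each filled by a connected manifold.

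Cut each filling as in Lemma \ref{lem:balls}, applying Lemmas \ref{lem:cut} and \ref{lem:wall} to each cut. Now there are at most $(n+1)N$ pages, and each is a sphere filled by a ball. This is a Lefschetz fibration.
\end{proof}

\section{Every Legendrian is a book}

\begin{proposition}\label{prop:book}
Let $\Lambda\subset\partial(G\times\D)$ be a compact Legendrian that misses the skeleton of $G\times\{1\}$, with $\partial\Lambda\subset\partial G\times\{0\}$. Then $\Lambda$ is isotopic, in the complement of that skeleton and relative to its boundary, to a book of regular Lagrangians. If $\partial\Lambda\neq\varnothing$, it appears as an unmatched edge of the first page.
\end{proposition}
\begin{proof}
A contact isotopy moves $\Lambda$ into the contactization $(\widehat G\times\R,\lambda+dz)$ of the completion of $G$. Away from the skeleton of $G$, the contactization is
\[\partial G\times\{(z,\rho):\rho>0\},\qquad\text{with contact form }\alpha+\rho\,dz.\]
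Here $1/\rho$ is the Liouville coordinate, and the binding lies at $\rho=0$. We place $\partial\Lambda$ at $\rho=0$, below all other heights.

Project the slice $\Lambda\cap\{z=t\}$ along the Liouville flow to $\Gamma_t\subset\partial G$. This is an embedded Legendrian unless one of three \emph{events} occurs at height $t$:
\begin{enumerate}
\item[(a)] the slice meets the skeleton of $G$;
\item[(b)] the slice contains a critical point of $z|_\Lambda$;
\item[(c)] two points of the slice lie on one Liouville trajectory.
\end{enumerate}
At a height without events, we can stretch the $z$-axis by $(z,\rho)\mapsto(g(z),\rho/g'(z))$. This pushes the slice to the binding and creates a hinge along $\Gamma_t$. In this way we divide $\Lambda$ into slabs, and we must make each slab a regular page. A thin slab without events is the ribbon over $\Gamma_t$. By compactness and Lemma \ref{lem:ribbon}, it suffices to put each event in a slab that is a regular disc with a ribbon attached.

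\smallskip
\noindent\emph{Events (a) and (b).} Generically there are finitely many, at distinct heights. We first bring each event point $x$, at height $t$, to the following form. The Liouville field vanishes at $x$, and a small ball $D_0\subset\Lambda$ consists of trajectories issuing from $x$. In coordinates $q$ on $\Lambda$ centered at $x$,
\[z=t+\chi(|q|)\,Q(q),\]
where $Q$ is a nondegenerate quadratic form and $\chi\geq0$ vanishes exactly on $D_0$.

For (a), make the cores of the $(n-1)$-handles of $G$ Morse--Bott, with neighborhoods $T^*D^{n-1}$. We do this outside a thin neighborhood of the lower skeleton, which $\Lambda$ misses. Near $x$, the Lagrangian projection of $\Lambda$ is a graph over the cotangent fiber, generated by a function with a nondegenerate critical point. Cut off this function near $x$.

For (b), we may assume that no other sheet of $\Lambda$ lies over $x$. Adding a small exact form to $\lambda$ makes $z$ constant on a disc around $x$. The Liouville field is then tangent to this disc. Inside it, create a cancelling pair of zeros of indices $0$ and $1$, with the first at $x$, keeping the disc invariant. Another small exact form restores $z=t+\chi Q$ outside a smaller ball.

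In both cases we let the cut-off vary slowly, so that $r^2\chi(r)$ is strictly increasing where it is positive. Then $\chi Q$ has no critical points outside $D_0$, and no new events of type (a) or (b) appear.

After a generic perturbation, the forward trajectories of $D_0$ form a regular disc $D$. The rest of the level set $\{z=t\}$ starts from $\partial D_0\cap\{Q=0\}$. It projects to an embedded Legendrian $K$ attached to $\partial D$ as in Lemma \ref{lem:ribbon}. The level set $\{z=t\pm\epsilon\}$ runs along the part of $\partial D_0$ where $\pm Q>0$, and along one side of $K$. Hence the slab between these two levels is $D$ with the ribbon over $K$.

\smallskip
\noindent\emph{Events (c).} Outside the slabs just chosen, there are generically finitely many. Each is a transverse crossing of two sheets of $\Gamma_t$ at one point.

Any family of Legendrians $\Gamma_t$ lifts to $\partial G\times T^*\R$, with $-\rho$ the value of $\alpha$ on its velocity. We may therefore deform the family, provided that the crossing stays transverse and no other appears. We may also add any function of $z$ to $\rho$, by composing with the Reeb flow of $\partial G$. This lets us keep $\rho$ positive, and it changes later slabs only by an ambient isotopy.

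Deform the family so that for a short time it is stationary, except on a small disc in the sheet with the larger $\rho$. Let this disc move monotonically across the other sheet. It sweeps out the standard filling $D$ of a small Legendrian unknot. Add to $\rho$ a tiny positive amount during this time, and a large amount just before and after. The slab containing the crossing is then $D$ with the ribbon over the stationary part of $\Gamma_t$. The adjacent slabs contain no events.
\end{proof}

\part{Presentations with one handle and few pages}\label{part:handles}

\section{Gates}\label{sec:gates}
In this section $K$ is a connected, simply connected, graded pair with a diagram. All homotopies are fixed near the stop and near any marked ports.

\subsection{Definitions}
Consider an $(n-1)$-handle $T^*D^{n-1}\times\D$. The part of its boundary where the $\D$-coordinate is nonzero is the $1$-jet space of circle-valued functions $\theta(x)$ on $D^{n-1}$. A \emph{leg} at angle $\theta_0$ is a finite family of \emph{sheets}
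\[\theta=\theta_0+p\cdot x,\]
with small and pairwise distinct vectors $p$. The fronts of the sheets in a leg all cross at $x=0$.

\begin{definition}
A \emph{gate} is an $(n-1)$-handle of the diagram, attached after the other subcritical handles, that meets the attaching link in at most three legs at different angles.
\end{definition}

We describe a gate by listing the critical handles in each leg. For example, $(C\mid A,B)$ has two legs, the second containing one sheet of $A$ and one of $B$.

Legs can be rotated, and a gate can be shrunk to a smaller disc around $x=0$. We can also move the vectors $p$ in a leg to any other distinct positions. To do so, interpolate logarithmically slowly in $|x|$ and then shrink the gate. If all the $p$ are multiples of the first basis vector, then small discs centered on $\{x_1=0\}$ give arbitrarily many disjoint copies of the gate. \emph{Whenever we modify a gate, we work on a copy and keep the original.}

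Each attaching sphere has a Maslov potential. Once the angles of the legs are lifted to increasing real numbers, this gives every sheet an integer \emph{degree}. Degrees are defined up to shifting all sheets of a gate, or all sheets of a critical handle. We normalize them so that the two ends of a diameter of $\D$ have degrees $d$ and $d-1$, in order of increasing angle. Thus moving the last leg to the first position raises its degrees by two. A sheet of degree $d$ contributes $(-1)^d$ to the relation that the gate imposes on $H^n$.

\subsection{Operations}
The following operations are Weinstein homotopies. They do not affect gates other than those named.

\begin{lemma}\label{lem:sum}
\begin{enumerate}
\item For any critical handle $X$ one can create a \emph{trivial gate} $(X\mid X)$, with degrees $d$ and $d-1$.
\item Two gates with legs at the same three angles, some possibly empty, can be replaced by their \emph{sum}, whose legs are the unions of the corresponding legs. The degrees in one summand can be shifted by any integer.
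\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take the boundary connected sum with a ball $T^*D^{n-1}\times\D$. Take the connected sum of $X$ with the standard unknot $\partial(D^{n-1}\times\text{diameter})$ in this ball. A smaller disc in $D^{n-1}$ gives the gate.

(2) Join the two gates by a $1$-handle, and cancel it by a $2$-handle. The two gates and the $1$-handle form $(T^*D^{n-1}\natural\,T^*D^{n-1})\times\D$. In the first factor, let $c$ be the boundary connected sum of the two cocores. Its band can have any Maslov index. The disc $c$ is regular, so it becomes a cocore after a homotopy through structures tangent to $c$.

The sheets at a given angle project to disjoint Lagrangians in the first factor, and each crosses $c$ once. Their Liouville primitives vanish at the crossing points, and this remains true because the form vanishes on $c$ throughout. Near $c$ the sheets are therefore graphs of functions that vanish at the origin and have distinct differentials there. So they form a leg. Generically the $2$-handle misses the belt sphere of the new handle, which is therefore a gate.
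\end{proof}

\begin{lemma}[Merging]\label{lem:zip}
Let $\sigma^1,\dots,\sigma^k$ be disjoint families of sheets, each contained in a leg and indexed by the same set $I$. Suppose that $\sigma^j_i$ belongs to a critical handle $X_i$ independent of $j$, and has degree $d_j+e_i$. (The $X_i$ need not be distinct.) Then one can create a new critical handle $Z$ such that:
\begin{enumerate}
\item each family $\sigma^j$ is replaced by one sheet of $Z$, of degree $d_j$;
\item there is a new gate $(Z\mid X_i,\ i\in I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Move the vectors of $\sigma^j$ into a tight cluster, away from the rest of the leg. Arrange that $\sigma^j_i$ is the graph of $p_ix_1$ over a central disc $U^j$, with $p_i$ independent of $j$.

Fix $i_0\in I$. For each $j<k$, choose an arc in the attaching sphere of $X_{i_0}$ from $\sigma^j_{i_0}$ to $\sigma^{j+1}_{i_0}$. Let it lie outside all gates, with endpoints on $\{x_1=0\}$. Join the $U^j$ by thin Legendrian bands parallel to these arcs, to get a Legendrian disc $U$. Extend $x_1$ to a function $f$ on $U$ that has no critical points and vanishes on the cores of the bands. The graphs $U_i$ of $p_if$ are disjoint Legendrian discs, and $U_i$ contains all the $\sigma^j_i$.

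For each $i$ and $j$, let $\alpha$ be the arc in $U_i$ over the core of the $j$-th band. Let $\beta$ be an arc with the same endpoints in the attaching sphere of $X_i$. Both arcs carry Legendrian tangent planes. They are homotopic in the bundle of Lagrangian Grassmannians, because $K$ is simply connected and the hypothesis on degrees says that their Maslov indices agree. By the $h$-principle for subcritical isotropic embeddings \cite{EM}, a contact isotopy carries each $\beta$, with its tangent planes, to the corresponding $\alpha$.

The traces of the arcs have dimension two. As $n\geq4$, they generically miss the stop and the belt spheres of all gates and ports, so the isotopy can be supported away from these. Similarly, the rest of the link misses the two-dimensional strips spanned by the parallel arcs $\alpha$. After thinning the bands and making one more small isotopy, the link meets a standard neighborhood of $U$ exactly in the graphs $U_i$. By scaling, we may take these graphs as close to $U$ as we like.

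Let $U^-$ be a small negative Reeb push-off of $U$. Create a cancelling pair, consisting of an $(n-1)$-handle $s$ attached along $\partial U^-$ and a critical handle $Z$ attached along the union of $U^-$ with the core of $s$. Sliding across $Z$ carries $U$, relative to its boundary, to a disc parallel to the core of $s$; see \cite{CM}. This is a contact isotopy, so it carries the nearby graphs $U_i$ along. They leave the old gates, where $Z$ takes their place. They now pass through $s$, and form a leg near any point of the image of $\{f=0\}$. Shrink $s$ to a neighborhood of such a point.
\end{proof}

The next lemma extends the familiar fact that a Legendrian passing once over a handle is loose, which in dimension three goes back to the moves of \cite{Gom}.

\begin{lemma}\label{lem:loose}
Suppose that each of the critical handles $X_1,\dots,X_k$ appears in the second leg of some gate of the form $(C\mid\cdots)$, where $C$ is different from all the $X_i$. Once $C$ is removed, the $X_i$ have disjoint loose charts in the complement of the stop and of the other handles.
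\end{lemma}
\begin{proof}
Use a separate copy of a gate for each $X_i$. After removing $C$ it has a single leg. We may assume that the sheet of $X_i$ is $\theta=px_1$ with $p>0$, and that the other sheets are $\theta=p'x_1$ with $|p'|\ll p$.

Let $Y=I\times S^2$ be the contact boundary of the four-dimensional handle $T^*I\times\D$. The boundary of the gate contains $Y\times T^*D^{n-2}$, and each sheet is the product of an arc in $Y$ with the zero section. It suffices to show that the steepest arc has a zigzag in the complement of the others.

Deform this arc through graphs $\theta=f(x_1)$, fixed near the endpoints, with $|f|\leq7\pi/4$. Require the graph to cross the thin band occupied by the other arcs only once, and with larger slope than theirs. This is a Legendrian isotopy in their complement. Choose the final $f$ to increase very steeply from $-3\pi/2$ to $3\pi/2$ on a middle interval.

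Large slopes correspond to a neighborhood of a component of the binding of $Y$, which the other arcs do not enter. There the Lagrangian projection of the middle interval is the plane curve with polar angle $f$ and with squared radius proportional to $1/f'$. Make $1/f'$ extremely small where $|f|\leq\pi$, and let it grow with $|f|$ elsewhere. The curve then arrives from one direction, makes one tiny loop around the origin, and leaves in the opposite direction. A tiny isolated loop in the Lagrangian projection is a zigzag. Pull its neighborhood back by the isotopy.
\end{proof}

\subsection{Even handles}

\begin{definition}
A critical handle $Z$ is \emph{even} if there is a gate $(Z\mid Z\mid Z)$ with degrees $(1,1,0)$, up to shift. We call this a \emph{private gate} of $Z$.
\end{definition}

A private gate kills the class of $Z$ in $H^n$, and involves no other handle.

\begin{lemma}\label{lem:even}
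Let $\sigma$ be a family of sheets in a leg. Suppose that $\sigma$ can be partitioned into sheets of even handles, and pairs of sheets of one handle whose degrees differ by one. Then $\sigma$ can be replaced by one sheet of a new even handle $Z$, and there is a new gate with legs $\{Z\}$ and a copy of $\sigma$.
\end{lemma}
\begin{proof}
For each pair of sheets of a handle $X$, take three trivial gates of $X$. Put the first on legs $1,2$ with degrees $(1,0)$, the second on legs $1,3$ with degrees $(0,-1)$, and the third on legs $2,3$ with degrees $(1,0)$. In their sum, the three legs carry the degrees
\[\{0,1\},\qquad\{0,1\},\qquad\{-1,0\}.\]
These are three copies of the pair, with relative shifts $(1,1,0)$. For each sheet of an even handle, take a copy of its private gate.

Sum all these gates, shifting degrees so that each of the three legs is a shifted copy of $\sigma$. Apply Lemma \ref{lem:zip} to $\sigma$ and these three legs. The summed gate becomes a private gate of $Z$.
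\end{proof}

\begin{lemma}\label{lem:normal}
If $K$ is acyclic, it has a diagram with a single critical handle, and this handle is even.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_k$ be the critical handles, creating a cancelling pair if there are none. By summing trivial gates, form a leg that contains two sheets of each $X_i$, with degrees differing by one. Lemma \ref{lem:even} gives an even handle $Z$ and a gate $(Z\mid X_1,X_1,\dots,X_k,X_k)$.

Remove $Z$ and one of its private gates. The remaining pair is still acyclic and simply connected, and its attaching link is loose by Lemma \ref{lem:loose}. By Theorem \ref{thm:flex} it is subcritical. Reattach the private gate and $Z$.
\end{proof}

\subsection{Tokens}\label{sec:tokens}
Choose some gates of $K$ and take a copy of each. In the core of each critical handle passing through these copies, choose a ball that meets the boundary of the core exactly in the corresponding sheets. It is a neighborhood of a tree. The union of the copies and the cotangent bundles of the balls can be cut out of $K$. We call the resulting piece a \emph{token}.

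We may extend one of the balls through a port, so that the token reaches the stop of $K$ there. Otherwise the token is disjoint from the stop of $K$. The type of a token is determined by which sheets lie in which legs and balls, and by their degrees.

The complement of a token has a diagram with the same critical handles as $K$, because each core stays connected when a neighborhood of a tree is removed. The original gates and the other $(n-1)$-handles are still present. In particular, \emph{the complement of a token in an acyclic pair is acyclic}.

Tokens and their complements need not be simply connected. Before applying the lemmas of this section to a connected piece, we always make it simply connected by attaching graded $2$-handles. For pieces of the same type we make the same choices, here and in all later constructions.

\section{A decomposition into acyclic pieces}
From now on $W$ is a contractible Weinstein domain. Put $N=S^{n-1}\times[0,1]$ and $W_0=T^*S^{n-1}\times\D$. We regard $W_0$ as the cotangent bundle of $N$, with no stop. Its boundary contains $S^*(\operatorname{int}N)$, whose complement retracts onto the two Legendrian spheres $\partial N$.

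\begin{lemma}\label{lem:front}
The domain $W$ is obtained from $W_0$ by attaching one critical handle along a Legendrian sphere $\Lambda\subset S^*(\operatorname{int}N)$ such that:
\begin{enumerate}
\item for some disc $D\subset S^{n-1}$, the part of $W_0$ over the column $D\times[0,1]$ is a private gate;
\item the only singularities of the front of $\Lambda$ are cusp edges, and the front is in general position.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:normal}, $W$ consists of a subcritical domain $B$, a private gate $g$, and one critical handle attached along a sphere $\Lambda$. The last two cancel algebraically. So $B$ is contractible, and hence it is the standard ball.

The tangent bundle of $B\cup g$ is trivial. By the $h$-principle for Legendrian immersions, the framed attaching sphere of $g$ bounds a Legendrian disc $\Delta\subset\partial B$. The formal class of $\Delta$ relative to its boundary can be changed by any element of $\pi_{n-1}U(n-1)$. All Legendrian discs in $\partial B$ are isotopic. Thus $\Delta$ determines an identification $B\cup g\cong W_0$ in which $g$ is a column.

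Let $\Lambda_0$ be the conormal lift of an embedded hypersurface that is isotopic to $S^{n-1}\times\{\frac12\}$ and meets the column in three flat sheets. Its middle sheet forms a trivial pair with each of the other two. Hence its degrees are $(1,1,0)$ up to rotation, and we may assume that $\Lambda=\Lambda_0$ in $g$.

Compare $\Lambda$ and $\Lambda_0$ as Lagrangian bundle monomorphisms into the contact distribution, relative to the three sheets. They lie over the complement of $g$, which is homotopy equivalent to $S^n$. The sphere relative to three discs has cohomology only in degrees $1$ and $n-1$. The obstruction to a homotopy in degree $1$ is a difference of Maslov indices, and it vanishes because the degrees agree. The obstruction in degree $n-1$ comes from $\pi_{n-1}U(n-1)$. Since $\Lambda_0$ covers $\Delta$ algebraically once, we can kill it by changing $\Delta$.

The resulting homotopy meets the two spheres $\partial N$ in finitely many points. A finger move of $\Lambda$ across one of these spheres changes the algebraic count by one, with either sign. So we may assume that both counts vanish. We can then push $\Lambda$ and the homotopy into $S^*(\operatorname{int}N)$.

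The Legendrian $\Lambda_0$ is transverse to the cosphere fibers. Hence $\Lambda$ satisfies the hypothesis of Theorem \ref{thm:AG} relative to its three sheets. Apply that theorem, shrink the column slightly, and perturb.
\end{proof}

\begin{proposition}\label{prop:acyclic}
There are an integer $c$ and a finite set of types, depending only on $n$, with the following property. After attaching graded $1$- and $2$-handles, every contractible $W$ has a decomposition with $c$ colors into connected acyclic pieces of these types.
\end{proposition}
\begin{proof}
\emph{Step 1: blocks.} Take the presentation of Lemma \ref{lem:front}. Its skeleton is $N$ together with the core of the critical handle, attached along the front. Let $N'$ be $N$ with the column and thin collars of $\partial N$ removed.

Near each point, the front is a union of coordinate hyperplanes and cuspidal cylinders $\{u^2=v^3\}$, all in separate coordinates. Stratify $N'$ by these local models. Remove tubular neighborhoods of the strata in order of increasing dimension, and cut each according to a handle decomposition of what remains of its stratum. This divides $N'$ into balls. Each is the product of a disc with a normal slice, so there are finitely many possibilities for a ball together with its part of the front. Color the balls by the dimension of the stratum and the index of the handle.

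Extend the cuts into a collar of the boundary of the core. Each ball, with the part of this collar above it, gives a piece that we call a \emph{block}. The inner ball of the core and the two collars of $\partial N$ outside the column are also blocks. The blocks and the column form a decomposition of $W$, with finitely many types and boundedly many colors.

\smallskip
\noindent\emph{Step 2: trees.} Choose two embedded trivalent rooted trees in the union of the boundaries of the blocks, as follows.
\begin{itemize}
\item The tree $\Theta_1$ lies in the core. Its root is joined by three arcs to the three sheets in the column.
\item The tree $\Theta_2$ lies in $N'$ and has its root on one of the collars of $\partial N$. It crosses the front transversally at smooth points, and each crossing point is a leaf of $\Theta_1$.
\item For each block and each top stratum of its skeleton, one of the trees has a leaf on the boundary of the block in that stratum.
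\end{itemize}
Such trees exist. The relevant unions of boundaries are connected, even after the singular set of the front is removed. They have dimension $n-1\geq3$, so arcs in them are generically disjoint.

Cut out a thin neighborhood of the trees and the three arcs. This removes from each block a neighborhood of a subset of its boundary, and so does not change its type. Divide the neighborhood of the trees into \emph{segments}, each containing one branch point or one crossing point. Neighboring segments share a port. A segment around a branch point is the cotangent bundle of a ball. A segment around a crossing point is a gate $(X\mid X'\mid Y)$, up to cyclic order. Here $X$ and $X'$ are the chambers before and after the crossing, and $Y$ is the core.

\smallskip
\noindent\emph{Step 3: tokens.} We use two kinds of tokens.
\begin{itemize}
\item An \emph{even token} is formed from one private gate, with a port on its handle.
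\item A \emph{chamber token} is formed from a \emph{main gate} and some private gates. Each of the three legs of the main gate contains at most one sheet of an even handle, and the private gates are those of these even handles. In addition, exactly one leg contains a sheet of a handle $X$, and the port is on $X$.
\end{itemize}
Both kinds are acyclic. There are finitely many types, since each handle occurs only once in the main gate and can be regraded freely.

The column with the three arcs is an even token at the root of $\Theta_1$. The collar at the root of $\Theta_2$ is a gate with a single sheet. So we can cut from it a chamber token without even handles. We now move tokens from the roots to the leaves, first along $\Theta_1$ and then along $\Theta_2$.

At a branch point, glue the incoming token to the segment along their common port. The result is acyclic. Cut from it two disjoint tokens of the same type as the incoming one, reaching the two outgoing ports.

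At a crossing point, glue to the segment the incoming chamber token and the even token arriving from $\Theta_1$. In the resulting pair, the classes of $X$, $Y$ and the even handles vanish. The gate $(X\mid X'\mid Y)$ then kills $X'$, so the pair is acyclic. Sum this gate with the main gate, so that the two sheets of $X$ lie in one leg and their degrees differ by one. Apply Lemma \ref{lem:even} to this whole leg, and then to the whole leg containing the even handle $Y$. Each of these two legs now consists of one sheet of an even handle. The third leg contains $X'$ and at most one sheet of an even handle. So we can cut out a chamber token reaching the outgoing port on $X'$.

In both cases, what is left behind is acyclic by Section \ref{sec:tokens}. It has one of finitely many types, because it is obtained by a fixed procedure from finitely many possible inputs. The gradings of the inputs are determined by those of the tokens, since gluing along the ports creates no loops.

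Finally, glue each token that arrives at a leaf to the block there. Every top stratum of a block is now joined through a port to an acyclic token, so the enlarged block is acyclic. Enlarged blocks have finitely many types, and those of one color are still disjoint. The piece left at a segment meets at most three other such pieces, so a few more colors suffice for these.
\end{proof}

\section{Proof of Theorem \ref{thm:intro}}

\begin{proposition}\label{prop:one}
There is a finite set of types, depending only on $n$, with the following property. After attaching graded $1$- and $2$-handles, every contractible $W$ has a decomposition with $2c$ colors into pieces $E_1,\dots,E_r$ of these types, such that:
\begin{enumerate}
\item each $E_b$ has a diagram with a single critical handle $C_b$;
\item for $b<r$, the handles $C_b$ and $C_{b+1}$ are joined through a port shared by $E_b$ and $E_{b+1}$.
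\end{enumerate}
\end{proposition}
\begin{proof}
Number the pieces given by Proposition \ref{prop:acyclic} arbitrarily. By Lemma \ref{lem:normal}, we may assume that the $b$-th piece has a single critical handle $Z_b$, which is even. We pass through the pieces twice. In categorical terms, we shall construct $B_b=Z_b\oplus\dots\oplus Z_r$ and $A_b=Z_1\oplus\dots\oplus Z_{b-1}$, and $C$ will be $A_b\oplus B_b$ for every $b$.

\smallskip
\noindent\emph{Backward pass.} Put $B_r=Z_r$. Suppose that piece $b+1$ contains an even handle $B_{b+1}$. Cut out a token formed from its private gate, away from the stop. Join this token to piece $b$ by a $1$-handle, and regard it as part of that piece. The handle $B_{b+1}$ now has a part in each of the two pieces. Mark a port $f_{b+1}$ between these parts.

In piece $b$, sum the private gates of $Z_b$ and $B_{b+1}$, and apply Lemma \ref{lem:even} to one leg. This gives an even handle $B_b$ and a gate
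\begin{equation}\label{eq:back}
(B_b\mid Z_b,B_{b+1}).
\end{equation}
Continue down to $b=1$.

\smallskip
\noindent\emph{Forward pass.} In piece $1$, apply Lemma \ref{lem:zip} to a single sheet of $B_1$. This gives a new handle $C$ and a gate $(C\mid B_1)$. Suppose inductively that piece $b<r$ contains a gate
\begin{equation}\label{eq:forward}
(C\mid A_b,B_b),
\end{equation}
where $A_b$ is even, or absent if $b=1$.

Sum \eqref{eq:back} with a trivial gate of $A_b$, to get $(A_b,B_b\mid A_b,Z_b,B_{b+1})$. Choose the shift so that its first leg is a shifted copy of the second leg of \eqref{eq:forward}. Merge these two legs by Lemma \ref{lem:zip}. If $C'$ is the new handle, we obtain gates $(C\mid C')$ and $(C'\mid A_b,Z_b,B_{b+1})$. Cancel $C'$ against the first of them. This replaces every other sheet of $C'$ by a sheet of $C$, and so gives a gate
\begin{equation}\label{eq:three}
(C\mid A_b,Z_b,B_{b+1}).
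\end{equation}
Apply Lemma \ref{lem:even} to the sheets of $A_b$ and $Z_b$ in \eqref{eq:three}. We get an even handle $A_{b+1}$ and a gate
\begin{equation}\label{eq:next}
(C\mid A_{b+1},B_{b+1}).
\end{equation}

Cut out the token formed from \eqref{eq:next} and a private gate of $A_{b+1}$, with the ball in $B_{b+1}$ extended to the port $f_{b+1}$. Glue it to piece $b+1$ along that port. Piece $b+1$ now contains a gate of the form \eqref{eq:forward}, and the induction continues. The handle $C$ has a part in each of the two pieces. Mark a port between these parts, and from now on keep only the ports on $C$.

\smallskip
\noindent\emph{Cancellation.} Apart from its part $C_b$ of $C$, the critical handles of piece $b$ are among $A_b$, $A_{b+1}$, $B_b$, $B_{b+1}$ and $Z_b$. We kept copies of all gates. So each of these handles has a private gate in the piece, and appears opposite $C_b$ in one of the gates \eqref{eq:forward}, \eqref{eq:three}, \eqref{eq:next}.

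Remove $C_b$ and its ports. The remaining pair is acyclic because of the private gates, and its attaching link is loose by Lemma \ref{lem:loose}. By Theorem \ref{thm:flex} it is subcritical. Reattaching $C_b$ and its ports gives (1) and (2).

Each of the two passes uses tokens of finitely many types. The final type of a piece therefore depends only on its initial type, on the types of the tokens it receives, and on whether it is first or last. The only new contacts are between pieces with consecutive numbers. So we can color each piece by its old color and the parity of its number.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq4$ there is an integer $m$ with the following property. Let $W$ be a contractible Weinstein domain of dimension $2n$. After attaching graded $1$- and $2$-handles, $W$ is obtained from a product $F\times\D$ by attaching a single critical handle along a book of at most $m$ regular Lagrangians. Consequently
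\[\Lef(W)\leq(n+1)m.\]
\end{theorem}
\begin{proof}
Let $W^+$ be the enlarged domain of Proposition \ref{prop:one}. Apply Corollary \ref{cor:colors} to its decomposition and the ports on $C$. We obtain a book with $2c$ pages in a domain $F_0$. The pieces are glued to $F_0\times\D$ along the stops $P_b$, from which the ports have been removed.

Let $M_b$ be the core of $C_b$, extended through its ports. The $M_b$ are joined in a chain, and their union $M$ is a ball. The rest of $E_b$ is a subcritical pair with stop $P_b$. By Lemma \ref{lem:sub} it has the form $G_b\times\D$, with $P_b$ regular in $G_b$.

The piece $T^*M_b$ is attached to $G_b\times\D$ along a Legendrian. Near each port this Legendrian is the product of the boundary of the port with a diameter of $\D$ ending at the stop. Let $\Lambda_b$ be what remains after removing the radius next to the stop. Its boundary lies in the binding, and generically it misses the skeleton of $G_b\times\{1\}$.

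By Proposition \ref{prop:book}, $\Lambda_b$ is isotopic to a book of regular Lagrangians in $G_b$. There are only finitely many types of pieces, and we make the same choices for pieces of the same type. So the number of pages is at most some $m_0$ that depends only on $n$.

For each color, apply Lemma \ref{lem:subst} to the disjoint union of the $G_b$ of that color. This absorbs all the $G_b\times\D$ into a product $F\times\D$. The $G_b$ of one color form a regular subdomain of $F$, of which they are the components. Hence, for each $j$, their $j$-th pages together form one regular Lagrangian. The unmatched edges of the $\Lambda_b$ are joined in pairs by the hinges that come from the ports.

Thus $W^+$ is obtained by gluing $T^*M$ to $F\times\D$ along a book with at most $m=2cm_0$ pages. Proposition \ref{prop:count} gives $\Lef(W^+)\leq(n+1)m$, and Lemma \ref{lem:plus} gives the same bound for $W$.
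\end{proof}

\section{Applications}\label{sec:appl}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
Let $(F;V_1,\dots,V_k)$ be a Lefschetz fibration on $\Sigma$ with $k\leq C(n)$. Attaching $k$ cells of dimension $n$ to $F$ gives a contractible space. So $F$ is simply connected and has the homology of a wedge of $k$ spheres of dimension $n-1$. It is therefore homotopy equivalent to such a wedge. The induced open book on $\partial\Sigma$ has page $F$, and its monodromy is the product of the Dehn twists along the $V_i$. This proves (1).

For (2), take the boundary connected sum of the fibers of Lefschetz fibrations on $W$ and $\Sigma$, and concatenate their vanishing cycles.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
Let $\Sigma$ be a contractible Stein surface whose boundary is not simply connected, such as the Mazur manifold in \cite{AM}. Suppose that $\Sigma^{\natural r}$ has a Lefschetz fibration with fiber $F$ and $k$ critical points. Then $\chi(F)+k=1$, so $\pi_1(F)$ is free of rank $k$.

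The fundamental group of a three-manifold with an open book is a quotient of that of the page. Here it is the free product of $r$ nontrivial groups. By Grushko's theorem, $k\geq r$.
\end{proof}

\begin{remark}
Contractibility was used to obtain a single even handle with a cusp-only front in $S^*N$, and to remove the auxiliary handles in Lemma \ref{lem:plus}. For a general Weinstein domain the classes of the chambers need not vanish, so the pieces cannot all be made acyclic. We expect that for $n\geq3$ the number $\Lef$ is bounded in every formal class of Weinstein structures, but we do not prove this.
\end{remark}

\end{document}
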